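\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\mathbf{OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\TV}{\mathrm{TV}}

\title{Non-Monotone Submodular Maximization over Paths:\\ Algorithms and Tight Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finding an $s$--$t$ path that maximizes a submodular function in a directed acyclic graph is the core of submodular orienteering and of planning with submodular rewards. Logarithmic approximations are known when the function is \emph{monotone}. The non-monotone case has been open: a vertex that lowers the value cannot be dropped from a path, so the methods for downward-closed constraints do not apply.

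\medskip We give the first polylogarithmic approximations for arbitrary non-negative submodular functions. On $n$ vertices, we obtain ratio $O((\log n/\log\log n)^2)$ deterministically in quasi-polynomial time, and ratio $O(\log^6 n)$ in randomized polynomial time.

\medskip The first ratio is optimal up to a constant factor for algorithms that make quasi-polynomially many value queries. We also show that adding a length budget makes the non-monotone problem polynomially hard to approximate, even if the budget may be exceeded by a polynomial factor.
\end{abstract}

\section{Introduction}

We study the problem of choosing an $s$--$t$ path $P$ in a directed acyclic graph (DAG) so as to maximize $f(P)$, where $f$ is a non-negative submodular function on the $n$ vertices, given by a value oracle. Every vertex of $P$ counts, including those that do harm. For monotone $f$, Chekuri and P\'al~\cite{CP05} gave a logarithmic approximation in quasi-polynomial time, and this ratio was recently achieved in polynomial time~\cite{GST26}. Without monotonicity, we know of no previous sub-polynomial approximation. We prove the following:
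\begin{itemize}
\item There is a deterministic $O((\log n/\log\log n)^2)$-approximation that runs in quasi-polynomial time (Theorem~\ref{thm:qp}).
\item There is a randomized $O(\log^6 n)$-approximation that runs in polynomial time (Theorem~\ref{thm:poly}).
\end{itemize}
We complement these algorithms with two unconditional lower bounds.
\begin{itemize}
\item With quasi-polynomially many queries, no randomized algorithm has ratio $o((\log n/\log\log n)^2)$ (Theorem~\ref{thm:lb}). More generally, for $\log^4 n\le q\le n$, the best ratio attainable with $2^q$ queries is $\Theta((\log n/\log q)^2)$.
\item If the path must also obey a length budget, then $2^{n^{\Omega(1)}}$ queries do not suffice to beat the ratio $n^{\Omega(1)}$ (Theorem~\ref{thm:budget}).
\end{itemize}

Thus paths behave differently from matroids and knapsacks, where dropping monotonicity costs only a constant factor. The non-monotone path problem is provably harder than the monotone one by nearly a logarithmic factor. Our bounds match for quasi-polynomial time. For polynomial time they do not, and we leave open whether the exponent $6$ can be lowered to $2$.

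\subsection{Submodular Paths in a Planning Context}

The trajectories of a deterministic finite-horizon decision process are the paths of a DAG whose vertices are state--time pairs. Submodular rewards on trajectories model exploration and experiment design~\cite{WZ20,PMZK24,DPK24}. Several natural rewards are not monotone. Examples are the mutual information between the observed and the unobserved variables~\cite{KSG08}, and cut functions. An agent must pass through the intermediate states of its trajectory, so it cannot simply leave out the harmful ones. The approximation guarantees in~\cite{WZ20,DPK24} assume monotonicity.

\subsection{Our Main Ideas}

The empty set is not a path, but Menger's theorem supplies a substitute. Between any two vertices there are two paths that share only the vertices that \emph{every} such path uses. By submodularity, a random one of these two \emph{detours} retains half the benefit of leaving out all the other vertices.

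Taking detours half the time would lose a constant factor at each level of a recursion. We take them with a probability $\eps$ inversely proportional to the depth. We then value a partial solution by the worst that can happen if every undecided vertex is absent with probability at least $\eps$. This worst case is itself submodular and is computable by submodular minimization. Recursive greedy loses one factor of the depth against it, and it loses another factor $1/\eps$ against $f$. The lower bound shows that both losses are real.

For polynomial time, we replace the recursion by a dynamic program that stores a distribution over paths at each vertex. An entropy bonus keeps these distributions from changing quickly along any path. Hence the gains available at different points of the optimal path can be added up.

\subsection{Related Work}

\emph{Monotone Submodular Paths.} The recursive greedy algorithm of~\cite{CP05} applies to walks with a length budget in any directed graph, and our first algorithm has the same outline. Rohwedder and Zenklusen~\cite{RZ26} obtained ratio $O(n^\eps)$ in polynomial time, among other ways by a dynamic program with one stored path per vertex. This was improved by Rohwedder~\cite{Roh26} and then in~\cite{GST26}, which also reports an earlier approach by local averaging. Our proofs do not use these polynomial-time results, and for monotone functions our ratio is weaker than that of~\cite{GST26}. Chekuri et al.~\cite{CRSVZ26} relate monotone orienteering to common bases of two matroids.

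\medskip\emph{Non-Monotone Functions.} Feige et al.~\cite{FMV11} gave constant-factor approximations without constraints. The observation that one of several disjoint candidates does little harm was used with local search by Lee et al.~\cite{LMNS10}, and with greedy algorithms by Gupta et al.~\cite{GRST10}. We apply it to the two detours. Those papers obtain disjoint candidates by deleting elements, which may disconnect a graph. Zhang et al.~\cite{ZLWS22} consider a routing-cost constraint on a selected set of items, which is a different problem from scoring a whole path.

\medskip\emph{Lower Bounds.} Vondr\'ak~\cite{Von13} showed that no constant factor is possible over the bases of a matroid. One of our gadgets is a quantitative variant of his directed-cut instance. The other follows Nemhauser and Wolsey~\cite{NW78}, and we iterate it along a tree in the spirit of Halperin and Krauthgamer~\cite{HK03}.

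\subsection{Preliminaries}

The vertices are $1,\dots,n$ in topological order, with $s=1$ and $t=n$, and each lies on some $s$--$t$ path. Intervals such as $(a,b]$ denote sets of vertices, and a path is identified with its vertex set. (Rewards on arcs are handled by subdividing the arcs.) Let $O$ be an optimal path and $\OPT=f(O)$. A function $\phi$ is \emph{submodular} if $\phi(S)+\phi(T)\ge\phi(S\cup T)+\phi(S\cap T)$ for all $S,T$. We use the following well-known facts; see~\cite{Sch03}.

\begin{proposition}\label{prop:basic}
Let $\phi$ be submodular.
\begin{enumerate}
\item[(a)] Fixing some of the elements, or minimizing over some of them, leaves a submodular function of the others. The function $S\mapsto\min_{Z\supseteq S}\phi(Z)$ is monotone and submodular. All these minima can be computed in strongly polynomial time.
\item[(b)] If $\phi\ge0$, then $\phi(S\cup T)$ and $\phi(S\cap T)$ are both at most $\phi(S)+\phi(T)$.
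\end{enumerate}
\end{proposition}

\begin{lemma}[{\cite[Lemma 2.2]{BFNS14}}]\label{lem:bfns}
If $\phi\ge0$ is submodular and a random set $R$ contains each element with probability at most $1-\eps$, then $\E[\phi(R)]\ge\eps\,\phi(\emptyset)$.
\end{lemma}

\noindent\textbf{Detours.} Suppose $b$ is reachable from $a$. Let $F(a,b)$ be the set of vertices that lie on every $a$--$b$ path, and let $B(a,b)=[a,b]\setminus F(a,b)$.

\begin{lemma}\label{lem:menger}
In polynomial time one can find $a$--$b$ paths $D^1,D^2$ with $D^1\cap D^2=F(a,b)$.
\end{lemma}
\begin{proof}
Let $x<y$ be consecutive in $F(a,b)$. No third vertex lies on all $x$--$y$ paths, since it would belong to $F(a,b)$. By Menger's theorem, either $xy$ is an arc or there are two internally disjoint $x$--$y$ paths. Concatenate these pieces.
\end{proof}

\section{Submodular Maximization over Paths in Quasi-Polynomial Time}\label{sec:qp}

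Fix an integer $q\ge2$, and let $L=\lceil\log_q n\rceil$ and $\eps=1/(2L+2)$. For a submodular function $\phi$, define its \emph{envelope}
\[
\tilde\phi(S)=\eps\,\phi(S)+(1-\eps)\min_{Z\supseteq S}\phi(Z).
\]
It is submodular, and $\min\phi\le\tilde\phi\le\phi$. If the ground set is partitioned into $B$ and $B'$, and $T\subseteq B'$, define a submodular function on $B$ by
\[
\phi^T(S)=\eps\,\phi(S\cup T)+(1-\eps)\min_{T\subseteq Z\subseteq B'}\phi(S\cup Z).
\]

\begin{lemma}\label{lem:env}
(a) If a random set $R\supseteq S$ contains each element outside $S$ with probability at most $1-\eps$, then $\E[\phi(R)]\ge\tilde\phi(S)$.
(b) If $\psi=\phi^T$ and $S\subseteq B$, then $\tilde\psi(S)\ge\tilde\phi(S\cup T)$.
\end{lemma}
\begin{proof}
For (a), apply Lemma~\ref{lem:bfns} to $Y\mapsto\phi(S\cup Y)-\min_{Z\supseteq S}\phi(Z)$. For (b), let $S'=S$ with probability $\eps$, and otherwise let $S'$ minimize $\psi$ over the supersets of $S$. Next let $T'=T$ with probability $\eps$, and otherwise let $T'$ attain the minimum in the definition of $\psi(S')$. Then $\tilde\psi(S)=\E[\phi(S'\cup T')]$, and (a) applies to $S'\cup T'$.
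\end{proof}

The algorithm (Figure~\ref{fig:rec}) takes vertices $a,b$, a submodular function $\phi$ on $B(a,b)$, and a depth $k$. In this section an $a$--$b$ path is identified with its vertices in $B(a,b)$.

Consider \emph{waypoints} $a=w_0\le\dots\le w_q=b$, each reachable from the previous one. Put $B_i=B(w_{i-1},w_i)$. A vertex of $B_i$ is avoided by some $a$--$b$ path, so the $B_i$ are disjoint subsets of $B(a,b)$. The remaining set $K=B(a,b)\setminus\bigcup_iB_i$ lies on every path through the waypoints. Given sets $X_j\subseteq B_j$ for $j<i$, let
\[
\phi_i(S)=\phi(K\cup X_1\cup\dots\cup X_{i-1}\cup S)\qquad\text{for } S\subseteq B_i\cup\dots\cup B_q .
\]
Superscripts on $\phi_i$ refer to the partition into $B_i$ and $B_{i+1}\cup\dots\cup B_q$.

\begin{figure}[ht]
\hrule\medskip
\begin{algorithmic}[1]
\STATE \textbf{if} $k=0$, \textbf{return} an $a$--$b$ path with the fewest arcs
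\FOR{all waypoints $w_0,\dots,w_q$ and all $\sigma\in\{0,1,2\}^q$}
\FOR{$i=1$ to $q$}
\STATE \textbf{if} $\sigma_i=0$, let $X_i\gets$ Best-Path$(w_{i-1},w_i,\phi_i^{\emptyset},k-1)$
\STATE \textbf{else} let $X_i$ be the detour $D^{\sigma_i}$ from $w_{i-1}$ to $w_i$
\ENDFOR
\STATE record the path $K\cup X_1\cup\dots\cup X_q$
\ENDFOR
\RETURN the recorded path with the largest value of $\phi$
\end{algorithmic}
\medskip\hrule
\caption{Best-Path$(a,b,\phi,k)$}\label{fig:rec}
\end{figure}

\begin{lemma}\label{lem:rec}
Let $R_0=1$ and $R_k=1+R_{k-1}/(1-2\eps)$. If $P$ is returned by Best-Path$(a,b,\phi,k)$, then every $a$--$b$ path $Q$ with at most $q^k$ arcs satisfies
\[
\tilde\phi(Q)-\min\phi\le R_k\,(\phi(P)-\min\phi).
\]
\end{lemma}
\begin{proof}
If $k=0$, then $P=Q$ and the claim holds. Otherwise choose waypoints that cut $Q$ into pieces $Q_1,\dots,Q_q$, each with at most $q^{k-1}$ arcs. Draw the $\sigma_i$ independently, with probabilities $1-2\eps,\eps,\eps$ for the values $0,1,2$. Let $X$ be the resulting path, so that $\phi(P)\ge\E[\phi(X)]$. We follow two quantities, for $0\le i\le q$:
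\[
G_i=\tilde\phi_{i+1}(\emptyset),\qquad H_i=\tilde\phi_{i+1}(Q_{i+1}\cup\dots\cup Q_q).
\]
Note that $G_0\ge\min\phi$, $H_0=\tilde\phi(Q)$, and $G_q=H_q=\phi(X)$.

Condition on $\sigma_1,\dots,\sigma_{i-1}$. Let $Q'=Q_{i+1}\cup\dots\cup Q_q$, $\psi=\phi_i^\emptyset$ and $m=\min\psi$. Then $G_i=\psi(X_i)$ and $H_i=\phi_i^{Q'}(X_i)$. Let $P_i$ be the path returned by the recursive call, and set
\[
\Delta=\psi(P_i)-m,\qquad \Delta'=\tilde\psi(\emptyset)-G_{i-1}.
\]
Both are non-negative, the second by Lemma~\ref{lem:env}(b). The detours are disjoint within $B_i$, so $\psi(D^1)+\psi(D^2)\ge\psi(\emptyset)+m$. Therefore
\begin{equation}\label{eq:gain}
\E[G_i]-G_{i-1}\ge(1-2\eps)\psi(P_i)+\eps(\psi(\emptyset)+m)-G_{i-1}=(1-2\eps)\Delta+\Delta'.
\end{equation}
Each vertex of $B_i$ is missed by one of the detours, so it lies in $X_i$ with probability at most $1-\eps$. The two parts of Lemma~\ref{lem:env} then give $\E[H_i]\ge\tilde\phi_i(Q')$. Hence
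\begin{align*}
H_{i-1}-\E[H_i]&\le\tilde\phi_i(Q_i\cup Q')-\tilde\phi_i(Q')\\
&\le\tilde\phi_i(Q_i)-\tilde\phi_i(\emptyset)&&\text{(submodularity)}\\
&\le\tilde\psi(Q_i)-G_{i-1}&&\text{(Lemma~\ref{lem:env}(b))}\\
&\le R_{k-1}\Delta+m-G_{i-1}&&\text{(induction)}\\
&\le R_{k-1}\Delta+\Delta'&&\text{(since $m\le\tilde\psi(\emptyset)$).}
\end{align*}
By~\eqref{eq:gain}, the last line is at most $\frac{R_{k-1}}{1-2\eps}(\E[G_i]-G_{i-1})$. Taking expectations and summing over $i$ gives
\[
\tilde\phi(Q)-\E[\phi(X)]\le\tfrac{R_{k-1}}{1-2\eps}\big(\E[\phi(X)]-\min\phi\big),
\]
which rearranges to the claim.
\end{proof}

\begin{theorem}\label{thm:qp}
For every $q\ge2$ there is a deterministic $2e(L+1)^2$-approximation with running time $n^{O(qL)}$, where $L=\lceil\log_qn\rceil$.
\end{theorem}
\begin{proof}
Run Best-Path$(s,t,\phi,L)$ with $\phi(S)=f(S\cup F(s,t))$. We have $R_L=\sum_{j=0}^L(1+1/L)^j\le e(L+1)$. Since $\min\phi\ge0$, Lemma~\ref{lem:rec} gives $R_L\,f(P)\ge\tilde\phi(O)\ge\eps\,\OPT$. Each call makes $n^{O(q)}$ recursive calls. Evaluating a function at one level takes polynomially many evaluations at the level above, so each evaluation costs $n^{O(L)}$.
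\end{proof}

Taking $q=2$ gives ratio $O(\log^2n)$ in time $n^{O(\log n)}$. Taking $q=\lceil\log n\rceil$ gives ratio $O((\log n/\log\log n)^2)$ in quasi-polynomial time. Appendix~\ref{sec:lb} shows that the latter ratio is optimal.

\section{A Polynomial-Time Algorithm}\label{sec:poly}

Let $\ell=\lceil\log_2n\rceil$. We first describe an algorithm that calls a polynomial-time subroutine for \emph{monotone} functions with expected ratio $\rho$. When $f$ is itself monotone the subroutine is not needed, so the algorithm can serve as its own subroutine.

\subsection{Prefixes and Moves}

A \emph{prefix} is a path $\pi$ from $s$ to some vertex $v$. A set $Z$ \emph{agrees} with $\pi$ if $Z\cap[1,v]=\pi$. Let $M(\pi)$ be the minimum of $f(Z)$ over all such $Z$. Extending a prefix never decreases $M$, and $M=f$ on $s$--$t$ paths. In particular $0\le M\le\OPT$.

A \emph{move} from $a$ to $b>a$ is a randomized rule that extends any prefix $\pi$ ending at $a$ to one ending at $b$. For each $b$ reachable from $a$ we allow the following moves.
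\begin{itemize}
\item The \emph{plain move} appends a fixed $a$--$b$ path with the fewest arcs.
\item A \emph{split move} is specified by an inner vertex $w$ of some $a$--$b$ path, and by calling one of the halves $(a,w]$, $(w,b]$ \emph{active} and the other \emph{passive}. Let $g(S)$ be the minimum of $f(Z)$ over sets $Z\supseteq S$ that agree with $\pi$ and whose part in the passive half is exactly the part of $F(a,w)\cup F(w,b)$ in that half. The move crosses the active half by the path that the subroutine finds for the non-negative monotone submodular function $g-M(\pi)$. It crosses the passive half by a uniformly random one of the two detours.
\end{itemize}
If $f$ is monotone we use only plain moves, and set $\rho=0$ in the bounds below.

To measure how much the optimum can add to a prefix, we use the following weights. They appear only in the analysis, and their existence is proved in Appendix~\ref{sec:app}.

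\begin{lemma}\label{lem:weights}
There are vertex weights $c\ge0$, of total at most $2\,\OPT$, such that $f(Z)+c(Z\triangle O)\ge\OPT$ for every set $Z$.
\end{lemma}

For sets $I,J$ of vertices that come after the end of $\pi$, define
\[
U_{I,J}(\pi)=\min_{Z\text{ agrees with }\pi}\Big[f(Z)+c\big((I\cap O)\setminus Z\big)+c\big((J\setminus O)\cap Z\big)\Big]-M(\pi),
\]
and write $U_J=U_{J,J}$. Clearly $0\le U_J\le c(J)$. If $\pi'$ extends $\pi$ and still ends before $I\cup J$, then fewer sets agree with $\pi'$, and so
\begin{equation}\label{eq:ext}
U_{I,J}(\pi)\le U_{I,J}(\pi')+M(\pi')-M(\pi).
\end{equation}

\begin{lemma}\label{lem:moves}
Let $a<b$ lie on $O$, and let $J=(a,b]$. In (a) and (b), let $w\in O$ lie strictly between them, with $J_0=(a,w]$ and $J_1=(w,b]$.
\begin{enumerate}
\item[(a)] $U_J\le U_{J_0}+U_{J_1}+U_{J_0,J_1}+U_{J_1,J_0}$. If $f$ is monotone, the last two terms can be dropped.
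\item[(b)] If $\pi$ ends at $a$, the split move at $w$ with active half $J_i$ raises $M$ by at least $U_{J_i,J_{1-i}}(\pi)/(2\rho)$ in expectation.
\item[(c)] If $\pi$ ends at $a$ and $ab$ is an arc of $O$, the plain move raises $M$ by at least $U_J(\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On the sets that agree with $\pi$, the function $f-M(\pi)$ is non-negative and submodular. Take the union of two minimizers and use Proposition~\ref{prop:basic}(b): this shows that $U_{I,J}$ is subadditive in $I$. Taking their intersection shows that it is subadditive in $J$. If $f$ is monotone, deleting $J\setminus O$ from a minimizer does no harm, so $U_{I,J}$ does not depend on $J$.

(b) A set attaining $g(O\cap J_i)$ pays no penalty in $U_{J_i,J_{1-i}}$. So the path $Q$ found in the active half satisfies $\E[g(Q)]-M(\pi)\ge U_{J_i,J_{1-i}}(\pi)/\rho$. Let $\pi^1,\pi^2$ be the extensions that use $Q$ and the two detours, and let $Z^j$ attain $M(\pi^j)$. Then $Z^1\cap Z^2$ is feasible for $g(Q)$, and $Z^1\cup Z^2$ agrees with $\pi$. Hence $M(\pi^1)+M(\pi^2)\ge g(Q)+M(\pi)$.

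(c) A set that agrees with the extended prefix coincides with $O$ on $J$, and so pays no penalty.
\end{proof}

\subsection{The Algorithm}

The algorithm is given a target $W>0$. Set
\[
\xi=\frac{W}{28n},\qquad k^*=\lceil\log_2(28n)\rceil,\qquad \Delta_k=2^{-k}W,\qquad \eta=\frac1{4(k^*+1)\ell}.
\]
The \emph{thresholds} are the multiples of $\Delta_{k^*}$ in $[0,W)$. Threshold $\tau$ has weight $\omega_\tau=\eta\sum\Delta_k$, where the sum is over those $0\le k\le k^*$ for which $\tau$ is a multiple of $\Delta_k$. The weights add up to $W/(4\ell)$.

Processing the vertices in order, we choose for each $v\ne s$ a distribution $p_v$ on the moves that end at $v$. These define a distribution $\mu_v$ on prefixes ending at $v$, sampled as follows. Walk backwards from $v$ to $s$, drawing a move at each vertex reached; call the vertices reached the \emph{chain}. Then execute these moves forwards, with fresh randomness. The \emph{gain} $g_o$ of a move $o$ that starts at $u$ is the expected increase in $M$ when $o$ is applied to $\pi\sim\mu_u$.

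Each vertex also receives a potential $\Phi(v)$, which will increase along every move. For $\tau\le\Phi(v)$, the \emph{$\tau$-checkpoint} of a chain ending at $v$ is its earliest vertex of potential at least $\tau$. Let $\nu_v^\tau$ be the law of the checkpoint, and let $\mu_v^\tau$ be the law of the prefix up to the checkpoint. For a move $o$ from $u$ to $v$, let $\nu_o^\tau=\nu_u^\tau$ if $\tau\le\Phi(u)$, and otherwise let $\nu_o^\tau$ be the point mass at $v$. The algorithm appears in Figure~\ref{fig:dp}, where $\mathrm H$ is entropy in nats and $u_o$ is the start of move $o$.

\begin{figure}[ht]
\hrule\medskip
\begin{algorithmic}[1]
\STATE $V(s)\gets0$, \ $\Psi(s)\gets0$, \ $\Phi(s)\gets5\xi$
\FOR{$v=2$ to $n$}
\STATE for each move $o$ ending at $v$, find by sampling an estimate $\hat g_o\ge0$ within $\xi$ of $g_o$
\STATE find a distribution $p_v$ that maximizes, to within $\xi$, the concave function
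\[\textstyle\Psi_v(p)=\sum_op(o)\big(V(u_o)+\hat g_o\big)+\sum_\tau\omega_\tau\,\mathrm H\big(\sum_op(o)\,\nu_o^\tau\big)\]
\STATE $V(v)\gets\sum_op_v(o)(V(u_o)+\hat g_o)$, \ $\Psi(v)\gets\Psi_v(p_v)$
\STATE $\Phi(v)\gets$ a rational number within $\xi$ of $\Psi(v)+5v\xi$
\ENDFOR
\RETURN a sample from $\mu_t$
\end{algorithmic}
\medskip\hrule
\caption{Stable-Path$(W)$}\label{fig:dp}
\end{figure}

\subsection{The Analysis}

We assume for now that all the estimates are accurate. Write $\TV$ for total variation distance.

\begin{lemma}\label{lem:stable}
Let $o$ be a move from $u$ to $v$.
\begin{enumerate}
\item[(a)] $\Phi(v)-\Phi(u)\ge\max(g_o,\xi)$.
\item[(b)] $\Phi(v)-\Phi(u)\ge\omega_\tau\,\TV(\mu_u^\tau,\mu_v^\tau)^2$ for every threshold $\tau\le\Phi(u)$.
\item[(c)] Let $\tau\le\Phi(v)$. If $\pi\sim\mu_v$ and $\pi^\tau$ is its part up to the $\tau$-checkpoint, then $\E[M(\pi)-M(\pi^\tau)]\le\Phi(v)-\tau$.
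\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $v$. For thresholds above $\Phi(u)$, the entropy terms in $\Psi(u)$ vanish, because (a) holds at $u$. So the point mass $e_o$ on the move $o$ has $\Psi_v(e_o)=\Psi(u)+\hat g_o$. Pinsker's inequality gives, for any distributions $\alpha,\beta$,
\[
\mathrm H\big(\tfrac{\alpha+\beta}2\big)\ge\tfrac12\mathrm H(\alpha)+\tfrac12\mathrm H(\beta)+\tfrac12\TV(\alpha,\beta)^2 .
\]
Since $\Psi(v)+\xi\ge\Psi_v\big((p_v+e_o)/2\big)$, it follows that
\[
\Psi(v)-\Psi(u)+2\xi\ge\hat g_o+\sum_\tau\omega_\tau\,\TV\Big(\nu_o^\tau,\ \sum_{o'}p_v(o')\nu_{o'}^\tau\Big)^2 .
\]
Also $\Phi(v)-\Phi(u)\ge\Psi(v)-\Psi(u)+3\xi$. This proves (a), and it proves (b) with $\nu$ in place of $\mu$. Given that the checkpoint is $x$, the prefix up to $x$ has law $\mu_x$ conditioned on no earlier chain vertex having potential at least $\tau$. This law does not depend on where the chain ends. Hence $\TV(\mu_u^\tau,\mu_v^\tau)\le\TV(\nu_u^\tau,\nu_v^\tau)$, and (b) follows.

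For (c), the moves after the checkpoint are exactly those that start at potential at least $\tau$. Conditioned on a move $o'$ being used, the prefix up to its start has law $\mu_{u_{o'}}$, so the move contributes $g_{o'}$ in expectation. By (a), this is at most the increase in potential along $o'$. These increases telescope to at most $\Phi(v)-\tau$.
\end{proof}

Put $\theta=1/(8\ell)$, $\Lambda=1/(\eta\theta^2)=O(\ell^4)$, and $R=4(\ell+1)(12\Lambda+4\rho)$.

\begin{lemma}\label{lem:target}
If $W\le\OPT/R$, then a sample from $\mu_t$ has expected value at least $W/2$.
\end{lemma}
\begin{proof}
If $M(\{s\})\ge\OPT/2$, then every path has value at least $\OPT/2$, so assume otherwise. It suffices to prove that $\Phi(t)\ge W$. Indeed, the entropy terms add up to at most $W/4$, so the expected value is at least
\[
V(t)-n\xi\ge\Phi(t)-(6n+1)\xi-W/4\ge\Phi(t)-W/2 .
\]

Suppose then that $\Phi(t)<W$. Halve $O$ repeatedly until single arcs remain. This gives a binary tree of intervals $J=(a,b]$ of depth at most $\ell$. Let $\delta_J=\Phi(b)-\Phi(a)\ge\xi$. We assign each interval a threshold $\tau_J$. If $\Lambda\delta_J>W$, put $\tau_J=0$. Otherwise take the smallest $\Delta_k\ge\Lambda\delta_J$, and let $\tau_J$ be its largest multiple not exceeding $\Phi(a)$. Here $\Delta_k<2\Lambda\delta_J$, because $\Delta_{k^*}\le\xi$. In both cases:
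\begin{enumerate}
\item[(i)] $\Phi(b)-\tau_J\le3\Lambda\delta_J$.
\item[(ii)] The children of $J$ have thresholds at least $\tau_J$, since their grids are at least as fine.
\item[(iii)] $\TV(\mu_a^{\tau_J},\mu_w^{\tau_J})\le\theta$ for every $w\in O\cap J$. For $\tau_J=0$ both prefixes are $\{s\}$. Otherwise apply Lemma~\ref{lem:stable}(b), using $\omega_{\tau_J}\ge\eta\Lambda\delta_J$.
\end{enumerate}

Let $u_J=\E[U_J(\pi)]$ for $\pi\sim\mu_a^{\tau_J}$. At the root, Lemma~\ref{lem:weights} gives $u_J\ge\OPT-M(\{s\})\ge\OPT/2$. By (i) and Lemma~\ref{lem:stable}(c), extending a prefix beyond its $\tau_J$-checkpoint, under $\mu_a$ or $\mu_w$, costs at most $3\Lambda\delta_J$ in expectation in~\eqref{eq:ext}. For a leaf, Lemmas~\ref{lem:moves}(c) and~\ref{lem:stable}(a) therefore give $u_J\le3\Lambda\delta_J+\delta_J$.

Now let $J$ be split at $w$ into $J_0$ and $J_1$. We bound the expectations, under $\mu_a^{\tau_J}$, of the four terms in Lemma~\ref{lem:moves}(a).
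\begin{itemize}
\item For $U_{J_0}$, extend the prefix to its $\tau_{J_0}$-checkpoint. This gives $u_{J_0}+3\Lambda\delta_J$.
\item For $U_{J_1}$, first replace $\mu_a^{\tau_J}$ by $\mu_w^{\tau_J}$, which costs at most $\theta\,c(J_1)$ by (iii). Then extend to the $\tau_{J_1}$-checkpoint. This gives $u_{J_1}+3\Lambda\delta_J+\theta\,c(J_1)$.
\item For each of the other two terms, extend the prefix all the way to $a$. Lemmas~\ref{lem:moves}(b) and~\ref{lem:stable}(a) give $3\Lambda\delta_J+2\rho\delta_J$.
\end{itemize}
Thus $u_J\le u_{J_0}+u_{J_1}+\theta\,c(J)+(12\Lambda+4\rho)\delta_J$. On each level of the tree, $\sum_J\delta_J<W$ and $\sum_Jc(J)\le2\,\OPT$. Summing over the tree,
\[
\OPT/2<2\ell\theta\,\OPT+(\ell+1)(12\Lambda+4\rho)W\le\OPT/4+\OPT/4,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:poly}
There is a randomized polynomial-time algorithm that returns an $s$--$t$ path of expected value $\Omega(\OPT/\log^6n)$.
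\end{theorem}
\begin{proof}
Lemma~\ref{lem:crude} in Appendix~\ref{sec:app} gives a path of value $A\ge\OPT/n^2$. If $A=0$ we are done. Otherwise run Stable-Path with $W=2^jA/R$ for $j=0,\dots,2\ell$, and return the best path found. One of these targets lies in $[\OPT/(2R),\OPT/R]$.

There are $O(n^3)$ moves and $O(n)$ thresholds. The increase in $M$ under a move lies in $[0,n^2A]$, and $n^2A/\xi$ is polynomially bounded. By Hoeffding's inequality, polynomially many samples make all the estimates accurate with probability at least $1/2$. The laws $\nu_o^\tau$ can be computed exactly from the earlier $p_u$. So line~4 is an explicit concave maximization over a simplex, which takes polynomial time.

By Lemma~\ref{lem:target}, the ratio is $O(R)=O(\ell^5+\ell\rho)$. For monotone functions this is $O(\ell^5)$. Using that algorithm as the subroutine gives $O(\ell^6)$ in general.
\end{proof}

\appendix

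\section{Proofs from the Polynomial-Time Section}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
The constant weights $c\equiv\OPT$ satisfy the required inequalities. Among all $c\ge0$ that satisfy them, take one of least total weight. The function $h(Z)=f(Z)+c(Z\triangle O)$ is submodular and has minimum $h(O)=\OPT$. Its minimizers are closed under union and intersection, so there is a smallest one $Z^-\subseteq O$ and a largest one $Z^+\supseteq O$.

If $c(x)>0$, then some minimizer differs from $O$ at $x$, since otherwise $c(x)$ could be lowered. So $Z^-$ omits every vertex of $O$ of positive weight, and $Z^+$ contains every other vertex of positive weight. As $f\ge0$, the total weight is at most $h(Z^-)+h(Z^+)=2\,\OPT$.
\end{proof}

The next lemma uses the comparison with directed cuts of Devanur et al.~\cite{DDS13}.

\begin{lemma}\label{lem:crude}
A path of value at least $\OPT/n^2$ can be found in polynomial time.
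\end{lemma}
\begin{proof}
For each pair $x,y$, find an $s$--$t$ path $P_{xy}$ that contains $x$ and avoids $y$, if there is one. Also try the path through all the vertices, if it exists. If $O$ is not that path, then $O=\bigcup_{x\in O}\bigcap_{y\notin O}P_{xy}$. By Proposition~\ref{prop:basic}(b), $\OPT\le\sum_{x\in O,\,y\notin O}f(P_{xy})$.
\end{proof}

\section{Lower Bounds for Non-Monotone Submodular Maximization over Paths}\label{sec:lb}

\begin{theorem}\label{thm:lb}
There are constants $C,L_0$ such that for all integers $q\ge L\ge L_0$, some DAG with at most $q^{CL}$ vertices has the following property. For every randomized algorithm making at most $2^q$ queries, there is a non-negative submodular $f$ with $f(\emptyset)=0$ on which its expected value is at most $521\,\OPT/L^2$.
\end{theorem}

Given $n$ and $\log^4n\le q\le n$, take $L=\lfloor\log n/(C\log q)\rfloor$ and pad the graph with irrelevant vertices. This gives the lower bound $\Omega((\log n/\log q)^2)$. Theorem~\ref{thm:qp} with branching $\lceil q^{1/4}\rceil$ matches it in time $2^{O(q^{3/4})}$.

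\subsection{The Construction}

Assume $L\ge8$, write $x_+=\max(x,0)$, and set
\[
N=L^3q^2,\qquad\delta=1/(NL)^2,\qquad m=q^2/\delta,\qquad d=6L/\delta .
\]
All our graphs have one source and one sink, and different copies are vertex-disjoint. Series composition joins consecutive graphs by an arc. Parallel composition adds a new source and a new sink.

A \emph{menu} over a graph is a series of $m$ slots, each a parallel composition of $d$ copies of that graph. In each slot one uniformly random copy is \emph{planted}. Each copy will assign a value in $[0,1]$ to a vertex set $S$. Let $T$ be the sum of all these values divided by $m$, and let $p\in[0,1]$ be the sum over the planted copies divided by $m$. Put $r=T-p$. All random choices, in all copies, are independent.

Call a continuous, piecewise smooth function of $(p,r)$ \emph{diminishing} if both partial derivatives are non-negative and non-increasing in both variables. If the values of the copies are monotone submodular in $S$, then so is any diminishing function of $(p,r)$. We define each random function together with a deterministic \emph{public} version, marked by a bar.

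\medskip\noindent\textbf{The monotone gadget.} Let $\mathcal A_0$ be a single vertex, with $h_0=\bar h_0$ the indicator that it is in $S$. Let $\mathcal A_k$ be a menu over $\mathcal A_{k-1}$. With $\kappa(x)=(1-x/2)_+^2$, define
\[
h_k=1-\big(1-(p-\delta)_+\big)\,\kappa\big(r+\min(p,\delta)\big),\qquad \bar h_k=1-\kappa(T).
\]
Here $h_k$ takes the values $h_{k-1}$ as its inputs, and $\bar h_k$ takes the values $\bar h_{k-1}$. The two formulas coincide when $p\le\delta$ or $T\ge3$.

\begin{lemma}\label{lem:A}
The function $h_k$ is monotone submodular, takes values in $[0,1]$, and vanishes on $\emptyset$. The path that always takes the planted copy has $h_L\ge1/2$. Every source--sink path has $\bar h_L\le4/L$.
\end{lemma}
\begin{proof}
The $r$-derivative is $-(1-(p-\delta)_+)\,\kappa'(r+\min(p,\delta))$. The $p$-derivative is $-\kappa'(r+p)$ for $p<\delta$ and $\kappa(r+\delta)$ for $p>\delta$. Since $\kappa$ is convex and non-increasing and $-\kappa'\ge\kappa$, the formula is diminishing.

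We have $h_k\ge p-\delta$, so the planted path has $h_L\ge1-L\delta\ge1/2$. A path uses one copy in each slot, and $1-\kappa(T)\le T/(1+T/4)$ for $T\in[0,1]$. By induction, $\bar h_k\le4/(k+4)$ on every path.
\end{proof}

\noindent\textbf{The non-monotone gadget.} Let $\mathcal B_0$ be a single vertex, with $f_0=\bar f_0=0$. The graph $\mathcal B_k$ is a menu over $\mathcal A_L$ followed in series by $N$ \emph{stages}. Each stage is a copy of $\mathcal B_{k-1}$ in parallel with a \emph{bypass} arc. Given $S$, let $Y\subseteq[N]$ be the set of stages in which the source of the copy is \emph{not} in $S$.

Divide the stages into $N/L$ groups of size $L$, and let $Y^*$ contain one uniformly random stage from each group. Define
\begin{gather*}
\sigma=\frac{|Y|}N+\frac1L,\qquad z=\frac{|Y\cap Y^*|}{|Y^*|}-\sigma,\qquad\psi=pz+\min(p,\delta)(-z)_+,\qquad\chi(T)=(1-T/L)_+^2,\\
\Gamma=4L\sigma\,\big(1-\chi(T)\big)+\chi(T)\,\psi+\delta\,|Y|\,(N-|Y|).
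\end{gather*}
The public version $\bar\Gamma$ omits the term $\chi(T)\psi$ and takes the values $\bar h_L$ as its inputs. The two formulas coincide when $T\ge L$, and also when $p\le\delta$ and $z\le0$. Finally, let $f_k$ be $\Gamma$ plus the average of $f_{k-1}$ over the $N$ copies, and define $\bar f_k$ in the same way from $\bar\Gamma$ and $\bar f_{k-1}$.

\begin{lemma}\label{lem:B}
As a function of $S$, $\Gamma$ is non-negative and submodular, and it vanishes on $\emptyset$.
\end{lemma}
\begin{proof}
Let $\lambda=\partial_p\psi$, which equals $z_+$ for $p<\delta$ and $z$ for $p>\delta$. Let $\Pi=4L\sigma-\psi$. Then $\lambda\ge-\sigma$, and $\Pi\ge3L\sigma$ because $\psi\le1\le L\sigma$. Adding a stage to $Y$ changes $z$ by an amount in $[-1/N,L/N]$. It therefore lowers $\lambda$ by at most $1/N$ and raises $\Pi$ by at least $3L/N$. The partial derivatives are
\[
\partial_r\Gamma=-\chi'\,\Pi,\qquad\partial_p\Gamma=-\chi'\,\Pi+\chi\lambda .
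\]
Since $-\chi'\ge2\chi/L$, both are non-negative, and neither decreases when $Y$ grows.

For $T<L$ and $p\ne\delta$, the three second derivatives are $-\chi''\Pi+j\chi'\lambda$ for $j=0,1,2$. They are negative, because $\chi''\Pi\ge6\sigma/L$ and $\chi'\lambda\le2\sigma/L$. At $p=\delta$, the derivative $\partial_r\Gamma$ is continuous and $\partial_p\Gamma$ can only jump down. Both tend to zero as $T\to L$ and vanish afterwards. So $\Gamma$ is diminishing for each fixed $Y$. It follows that the marginal value of a menu vertex does not increase when we add to $S$ another menu vertex or the source of a copy.

It remains to consider pairs of sources, that is, to show that $\Gamma$ is submodular in $Y$ for fixed $(p,r)$. Only two terms of $\Gamma$ are not affine in the indicator vector of $Y$. The term $\chi\min(p,\delta)(-z)_+$ has mixed second differences at most $2\delta L/N\le2\delta$. The term $\delta|Y|(N-|Y|)$ has mixed second differences exactly $-2\delta$. This proves submodularity.

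Finally, $\Gamma$ is non-decreasing in $(p,r)$, and at $p=r=0$ it equals $\delta|Y|(N-|Y|)\ge0$. For $S=\emptyset$ we have $Y=[N]$, so $\Gamma=0$.
\end{proof}

Our instance is the graph $\mathcal B_L$ with $f=f_L$. Since $N,m,d=q^{O(1)}$, it has $n\le q^{CL}$ vertices for an absolute constant $C$.

\subsection{The Analysis}

\begin{lemma}\label{lem:gap}
Some path has $f_L\ge L/8$, while every path has $\bar f_L\le65/L$.
\end{lemma}
\begin{proof}
Consider the path that takes all the planted copies and, in each gadget it visits, bypasses exactly the stages in $Y^*$. In each such gadget, $p=T\in[1/2,1]$ and $z=1-2/L$. Hence
\begin{equation}\label{eq:planted}
\Gamma\ge\chi(T)\,\psi\ge(1-1/L)^2\cdot\tfrac12\,(1-2/L)\ge\tfrac14 .
\end{equation}
So this path has $f_k\ge\frac14+(1-\frac1L)f_{k-1}$, which gives $f_L\ge\frac L4(1-1/e)\ge L/8$.

Since $1-\chi(T)\le2T/L$, we always have
\begin{equation}\label{eq:public}
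\bar\Gamma\le8\sigma T+1/(4L^2).
\end{equation}
On any path $T\le4/L$, by Lemma~\ref{lem:A}. If the path bypasses a fraction $x$ of the stages, then $\bar\Gamma\le32x/L+33/L^2$, and the bypassed copies contribute nothing. So the largest value $v_k$ of $\bar f_k$ on a path satisfies
\[
v_k\le\max_{x\in[0,1]}\big[32x/L+33/L^2+(1-x)\,v_{k-1}\big].
\]
By induction, $v_k\le32/L+33k/L^2$.
\end{proof}

\begin{lemma}\label{lem:hide}
For each fixed set $S$, $\Pr[f_L(S)\ne\bar f_L(S)]\le2n\,2^{-q^2}$.
\end{lemma}
\begin{proof}
In every gadget, compute $T$ and $p$ from the \emph{public} values of its copies, which are not random. Call the gadget \emph{bad} if $T<L$ and $p>\delta$, or if it is a non-monotone gadget with $z>0$. If no gadget is bad, then by induction from the bottom every true value equals its public value.

If $T<L$, then $mp$ is a sum of independent $[0,1]$ variables with mean $mT/d\le\delta m/6$. The Chernoff bound gives $\Pr[p>\delta]\le2^{-\delta m}=2^{-q^2}$. Also, $|Y\cap Y^*|/|Y^*|$ is an average of $N/L$ independent indicators and has mean $|Y|/N$. Hoeffding's inequality gives $\Pr[z>0]\le e^{-2N/L^3}\le2^{-q^2}$. There are at most $n$ gadgets.
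\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Fix the coins of the algorithm and answer its queries using $\bar f_L$. This determines at most $2^q$ queries and one output path. By Lemma~\ref{lem:hide}, $f_L$ agrees with $\bar f_L$ on all these sets, except with probability at most $(2^q+1)\,2n\,2^{-q^2}$. This is at most $2^{-q}\le1/L^2$ once $L_0$ is large.

When the two functions agree on these sets, the run on $f_L$ is the same. By Lemma~\ref{lem:gap}, it returns a path of value at most $65/L\le520\,\OPT/L^2$. Averaging over the coins and over $f_L$, the expected value divided by $\OPT$ is at most $521/L^2$. So the same bound holds for some fixed $f_L$.
\end{proof}

A single level of the construction shows that our algorithms cannot be extended to length budgets.

\begin{theorem}\label{thm:budget}
There is a constant $\gamma>0$ for which the following holds for all large $n$. Suppose the arcs have lengths in $\{0,1\}$, and $\OPT$ is the best value of a path within a given length budget. Then no randomized algorithm making at most $2^{n^\gamma}$ queries has approximation ratio $n^\gamma$, even if it may exceed the budget by a factor $n^\gamma$.
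\end{theorem}
\begin{proof}
Take $L=q$, and use the graph $\mathcal B_1$ with its menu built over $\mathcal A_0$ instead of $\mathcal A_L$. It has $q^{O(1)}$ vertices. Give the bypass arcs length $1$ and all other arcs length $0$, and set the budget to $N/L$. By~\eqref{eq:planted}, $\OPT\ge1/4$.

A path of length at most $\sqrt q\,N/L$ has $T=1$ and $\sigma\le2/\sqrt q$. By~\eqref{eq:public}, its public value is at most $17/\sqrt q$. As in the previous proof, $2^q$ queries see only public values, except with probability $2^{-q}$. All values of $\Gamma$ are $O(q)$, so the expected value of the output is $O(1/\sqrt q)$. Now choose $q=n^{\Theta(1)}$ and pad the graph to $n$ vertices.
\end{proof}

\end{document}
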